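\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\cD}{\overline{\Dom A}}

\begin{document}

\title[A Crandall--Liggett theorem for BSDEs]{A Crandall--Liggett theorem for backward stochastic differential equations in $L^r$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study backward stochastic differential equations in a Banach space whose drift contains an arbitrary $m$-accretive operator. No coercivity, compactness or gradient structure is assumed. We prove that the implicit Euler scheme converges if the norm is $p$-uniformly smooth and $q$-uniformly convex with $\frac1p-\frac1q<\frac12$. This covers $L^r$ for every $1<r<\infty$. In particular it covers $r>2$, where the martingale integrand has no square integrable estimate, and there we allow a pointwise nonlinear dependence of the generator on that integrand. The limit is continuous in the data and in the operator, and it agrees with the strong solution whenever one exists. For Lipschitz Markovian data we obtain an algebraic rate of convergence that is uniform in the operator.
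\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$, and let $W$ be a $d$-dimensional Brownian motion with augmented natural filtration $\{\F_t\}_{0\le t\le T}$. Let $X$ be a real Banach space and let $A$ be an $m$-accretive operator in $X$, possibly nonlinear and multivalued. We are interested in the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T\big(f(s,Y_s,Z_s)-a_s\big)ds-\int_t^TZ_s\,dW_s,\qquad a_s\in AY_s .
\end{equation}
If $\xi$ is deterministic and $f=0$, this is the Cauchy problem $u'+Au\ni0$ in reversed time. Crandall and Liggett \cite{CL} proved that the implicit Euler scheme for that problem always converges, and they took its limit as the solution. We prove the corresponding theorem for \eqref{bsde}.

After the work of Pardoux and Peng \cite{PP}, BSDEs with a linear unbounded operator were solved in Hilbert spaces by Hu and Peng \cite{HP} and in UMD spaces by L\"u and van Neerven \cite{LN}. Confortola \cite{Co} added dissipative nonlinearities. Pardoux and R\u{a}\c{s}canu \cite{PR98,PR99} treated the case where $X$ is a Hilbert space and $A$ is the subdifferential of a convex function; see \cite{MR} for extensions and \cite{MRo} for a numerical scheme. R\u{a}\c{s}canu and Rotenstein \cite[Section 1]{RR} state existence for a general maximal monotone operator as an open problem. We solve the Banach space form of this problem, in the class of mild solutions, for all spaces $L^r$ with $1<r<\infty$. Our main concern is the range $r>2$. Some natural operators are available only there, for instance Laplacians perturbed by a large critical drift \cite{KS}.

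The usual tools do not apply. There is no convex potential with which to estimate $a$, and the randomness of $\xi$ destroys the invariance under time shifts used in \cite{CL}. The scheme is a product formula which alternates resolvents and conditional expectations, and such formulas can diverge for nonlinear operators \cite{KP}. As in the numerical analysis of Lipschitz BSDEs \cite{Zh,BT,HNS}, we obtain information on the regularity of $Z$ by perturbing the noise. If $X$ is $2$-uniformly convex, this bounds the second space derivative of the solution, and hence the drift. That mechanism is known from the theory of the equation $u''\in Au$, see Barbu \cite{Ba72}, Brezis \cite{Br} and Poffald and Reich \cite{PoR}. If $X$ is only $q$-uniformly convex with $q>2$, the resulting bound on the drift of the scheme with step $h$ is $h^{1/q-1/2}$, which blows up. We overcome this by writing the difference of two discrete Laplacians so that a further increment falls on the duality map of the error. That increment is controlled by the dissipation of the error itself, and we gain the factor $h^{1-1/p}$. Convergence follows when $\frac1p-\frac1q<\frac12$.

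Section 2 collects the facts on Banach spaces and accretive operators that we need, and Section 3 states the results. Section 4 proves the stability of the scheme. Section 5 contains the central estimate, and Sections 6 and 7 complete the proofs.

\section{Notation and preliminaries}

\subsection{The state space}
Let $1<p\le2\le q<\infty$ and $p'=p/(p-1)$. The space $X$ is \emph{$q$-uniformly convex} if its modulus of convexity is at least $c\varepsilon^q$, and \emph{$p$-uniformly smooth} if its modulus of smoothness is at most $C\tau^p$. We always assume both. For $1<r<\infty$, the spaces $L^r$ and the Schatten classes $S_r$ have these properties with $p=r\wedge2$ and $q=r\vee2$, see \cite{BCL}.

The function $\Phi(x)=\|x\|^q/q$ is differentiable. Its derivative $j:X\to X^*$ satisfies $\langle j(x),x\rangle=\|x\|^q$ and $\|j(x)\|=\|x\|^{q-1}$. Put
\[
\B(x,y)=\Phi(x)-\Phi(y)-\langle j(y),x-y\rangle .
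\]
We use the following standard inequalities \cite{Xu,XR}:
\begin{align}
\B(x,y)&\ge c\|x-y\|^q &&\text{for all }x,y\in X,\label{convex}\\
\|j(x)-j(y)\|&\le C_M\|x-y\|^{p-1} &&\text{if }\|x\|,\|y\|\le M.\label{smooth}
\end{align}
They imply, with a different constant $C_M$,
\begin{equation}\label{coco}
\|j(x)-j(y)\|^{p'}\le C_M\B(x,y)\qquad\text{if }\|x\|,\|y\|\le M.
\end{equation}
Indeed, let $\delta=\|j(x)-j(y)\|$ and choose a unit vector $e$ with $\langle j(x)-j(y),e\rangle=\delta$. For $\tau\in[0,1]$, \eqref{smooth} gives $0\le\B(x-\tau e,y)\le\B(x,y)-\tau\delta+C\tau^p$. Now take $\tau=c\,\delta^{1/(p-1)}$ with $c$ small.

We write $\E_t=\E(\cdot\,|\F_t)$. The space of progressively measurable processes in $L^q([0,T]\times\Omega;X)$ is denoted by $\mathcal H^q$, and the space of adapted elements of $C([0,T];L^q(\Omega;X))$ by $\mathcal S^q$. The letter $G$ stands for a standard Gaussian vector in $\R^d$.

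\subsection{Accretive operators}
A set $A\subset X\times X$ is \emph{$m$-accretive} if
\begin{equation}\label{accr}
\langle j(y-y'),a-a'\rangle\ge0\qquad\text{for all }(y,a),(y',a')\in A,
\end{equation}
and $I+\lambda A$ is onto for every $\lambda>0$; see \cite{Ba}. The resolvents $J_\lambda=(I+\lambda A)^{-1}$ are then contractions of $X$. If $a\in Ay$, then $\|J_\lambda y-y\|\le\lambda\|a\|$. Hence $J_\lambda\to I$ uniformly on compact subsets of $\cD$ as $\lambda\to0$.

The set $\cD$ is convex. To see this, let $y$ be the midpoint of $y_1,y_2\in\Dom A$. Then $\|J_\lambda y-y_i\|\le\|y-y_i\|+O(\lambda)$ for $i=1,2$, so $J_\lambda y\to y$ by uniform convexity.

For $m$-accretive operators we write $A_n\to A$ if $(I+\lambda A_n)^{-1}y\to J_\lambda y$ for all $\lambda>0$ and $y\in X$. This convergence is uniform on compact sets. The Yosida approximations $(I-J_\varepsilon)/\varepsilon$ are Lipschitz and $m$-accretive, and they converge to $A$ in this sense as $\varepsilon\to0$.

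\section{Main results}

\subsection{The implicit scheme}
We work under the following hypothesis.

\medskip\noindent\textbf{Assumption (A).}
\begin{itemize}
\item[(i)] $X$ is $p$-uniformly smooth and $q$-uniformly convex, and
\[
\sigma:=\frac12-\frac1p+\frac1q>0 .
\]
\item[(ii)] $A$ is $m$-accretive, $\xi\in L^q(\Omega,\F_T;X)$, and $\xi\in\cD$ a.s.
\item[(iii)] $f(t,y,z)=\psi(t,y)+\varphi(y,z)$. Here $\psi(\cdot,y)\in\mathcal H^q$ for each $y$, and $\psi$ is $L$-Lipschitz in $y$. The map $\varphi:X\times X^d\to X$ is deterministic and $L$-Lipschitz, with $\|\varphi(0,0)\|\le L$.
\item[(iv)] One of the following holds:
\begin{itemize}
\item[(a)] $\varphi$ does not depend on $z$;
\item[(b)] $q=2$;
\item[(c)] $X=L^q(O)$ for a $\sigma$-finite measure space $O$, and for all $y,z,z'$ one has $|\varphi(y,z)-\varphi(y,z')|\le L|z-z'|$ a.e.\ on $O$.
\end{itemize}
\end{itemize}
\medskip

For $X=L^r$ we have $\sigma=\min(\frac1r,1-\frac1r)$. Thus (i) holds for every $1<r<\infty$, and (iv) holds for every Lipschitz superposition operator $\varphi$.

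For $h>0$ let $\pi_h=\{T-kh:k=0,1,\dots\}\cap[0,T]$. Set $Y^h_T=\xi$, and for $t\in\pi_h$ with $t<T$ define
\begin{equation}\label{scheme}
\begin{gathered}
\bar Y^h_t=\E_tY^h_{t+h},\qquad Z^h_t=\frac1h\E_t\big[Y^h_{t+h}(W_{t+h}-W_t)\big],\\
Y^h_t=J_h\Big(\bar Y^h_t+\E_t\int_t^{t+h}f(s,\bar Y^h_t,Z^h_t)\,ds\Big).
\end{gathered}
\end{equation}

\subsection{Existence, uniqueness and stability}

\begin{theorem}\label{main}
Under Assumption {\bf(A)} there is a unique $Y\in\mathcal S^q$ such that
\begin{equation}\label{conv}
\lim_{h\to0}\ \max_{t\in\pi_h}\E\|Y^h_t-Y_t\|^q=0 .
\end{equation}
It has the following properties.
\begin{itemize}
\item[(a)] $Y$ has a version with continuous paths in $\cD$.
\item[(b)] If $Y'$ corresponds to other data $(\xi',\psi')$, then
\begin{equation}\label{contr}
\|Y_t-Y_t'\|^q\le C\,\E_t\Big[\|\xi-\xi'\|^q+\int_t^T\|\psi(s,Y_s')-\psi'(s,Y'_s)\|^qds\Big],
\end{equation}
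where $C$ depends only on $X$, $d$, $L$ and $T$.
\item[(c)] If $A_n\to A$ and $h_n\to0$, then the scheme with operator $A_n$ and step $h_n$ also converges to $Y$ in the sense of \eqref{conv}.
\end{itemize}
\end{theorem}

We call $Y$ the \emph{mild solution} of \eqref{bsde}.

\begin{corollary}\label{TK}
Suppose in addition that $A_n\to A$ and that $\xi\in\overline{\Dom A_n}$ a.s.\ for every $n$. Then the mild solutions associated with $A_n$ converge to $Y$ in $\mathcal S^q$. This applies in particular to the Yosida approximations of $A$.
\end{corollary}

\begin{definition}
A \emph{strong solution} of \eqref{bsde} is a triple $(Y,Z,a)\in\mathcal S^q\times(\mathcal H^q)^d\times\mathcal H^q$ such that $a_t\in AY_t$ for $dt\times d\mathbb P$-a.e.\ $(t,\omega)$, and \eqref{bsde} holds after pairing with each element of $X^*$. If $\varphi$ does not depend on $z$, we omit $Z$ and require only that $Y_t=\E_t[\xi+\int_t^T(f(s,Y_s)-a_s)ds]$.
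\end{definition}

\begin{theorem}\label{strong}
Under Assumption {\bf(A)}, the first component of any strong solution is the mild solution.
\end{theorem}

If $f$ does not depend on $z$ and $A$ is Lipschitz, Picard iteration gives a strong solution. For such generators, Corollary \ref{TK} and Theorem \ref{strong} show that the mild solution is the only continuous extension of the classical one to $m$-accretive operators.

\subsection{Rate of convergence}

\begin{theorem}\label{rate}
Let Assumption {\bf(A)} hold with $\psi=0$ and $\xi=g(W_T)$. Suppose that $g:\R^d\to X$ is $K$-Lipschitz and bounded by $K$, and that for some $\alpha\in(0,\frac12]$
\[
\|J_\mu g(x)-g(x)\|\le K\mu^\alpha\qquad\text{for all }x\in\R^d,\ 0<\mu\le1 .
\]
Then, for all $h\le1/C$,
\[
\max_{t\in\pi_h}\big(\E\|Y^h_t-Y_t\|^q\big)^{1/q}\le C\,h^{\gamma}\log\frac1h,\qquad\gamma=\frac{\alpha\sigma}{(2+\alpha)(q+d)} .
\]
The constant $C$ depends only on $X$, $d$, $L$, $T$, $K$ and $\alpha$.
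\end{theorem}

\begin{remark}
We construct only the process $Y$. In the present generality no more can be expected. The drift $a$ need not exist even for a deterministic unitary group, and for $r>2$ and $A=0$ the integrand $Z$ need not take values in $L^r$. We do not treat $r=1$ or $r=\infty$, and we do not know whether the condition $\sigma>0$ is sharp among uniformly convex and uniformly smooth spaces. No optimality is claimed for $\gamma$.
\end{remark}

\section{Stability of the scheme}

In this section the constants depend only on $X$, $d$, $L$ and $T$. Assumption (iv) is used only through the next lemma.

\begin{lemma}\label{zlemma}
Let $w,y\in X$, $z,z'\in X^d$ and $h>0$. Let $V\in L^q(\Omega;X)$ satisfy $\E[VG]=\sqrt h\,(z-z')$. Then
\[
h\langle j(w),\varphi(y,z)-\varphi(y,z')\rangle\le\tfrac12\E\B(V,w)+Ch\,\Phi(w).
\]
\end{lemma}

\begin{proof}
Case (a) is trivial. In the other cases we use $\sqrt h(z-z')=\E[(V-w)G]$. In case (b) the left-hand side is at most $C\sqrt h\,\|w\|(\E\|V-w\|^2)^{1/2}$, and we conclude by \eqref{convex} and Young's inequality. In case (c), Bessel's inequality gives $h|z-z'|^2\le\E|V-w|^2$ a.e.\ on $O$. So the left-hand side is at most
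\[
L\sqrt h\int_O|w|^{q-1}(\E|V-w|^2)^{1/2}\le\varepsilon\,\E\int_O|w|^{q-2}|V-w|^2+C_\varepsilon h\,\Phi(w).
\]
For real $v,w$ and $q\ge2$ one has $\frac1q|v|^q-\frac1q|w|^q-|w|^{q-2}w(v-w)\ge c|w|^{q-2}|v-w|^2$. We take $\varepsilon=c/2$.
\end{proof}

\begin{lemma}\label{step}
There is $h_0\in(0,1]$ with the following property. Let $h\le h_0$, $U\in L^q(\Omega;X)$, $b\in X$, and
\[
y=J_h\big(\E U+h\varphi(\E U,h^{-1/2}\E[UG])+hb\big).
\]
Define $y'$ in the same way from $U'$ and $b'$. Then
\[
\Phi(y-y')+\tfrac12\E\B(U-U',y-y')\le(1+Ch)\,\E\Phi(U-U')+Ch\,\Phi(b-b').
\]
\end{lemma}

\begin{proof}
Put $w=y-y'$ and $V=U-U'$, and let $\Delta\varphi$ be the difference of the two values of $\varphi$. By \eqref{accr}, $\langle j(w),\E V-w\rangle\ge-h\langle j(w),\Delta\varphi+b-b'\rangle$. Therefore
\[
\E\Phi(V)\ge\Phi(w)+\E\B(V,w)-h\langle j(w),\Delta\varphi+b-b'\rangle .
\]
By Lemma \ref{zlemma}, the Lipschitz property in $y$ and Young's inequality,
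\[
h\langle j(w),\Delta\varphi+b-b'\rangle\le\tfrac12\E\B(V,w)+Ch\big(\Phi(w)+\E\Phi(V)+\Phi(b-b')\big).
\]
We combine the two inequalities and divide by $1-Ch$.
\end{proof}

\begin{lemma}\label{stab}
Let $h\le h_0$. Suppose that $Y'$ satisfies \eqref{scheme} with terminal value $\xi'$ and with an additional term $hb_t$, $b_t\in L^q(\Omega,\F_t;X)$, in the argument of $J_h$. Then for $t\in\pi_h$
\[
\|Y^h_t-Y'_t\|^q\le C\,\E_t\Big[\|\xi-\xi'\|^q+h\sum_{s\in\pi_h,\ t\le s<T}\|b_s\|^q\Big].
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{step} conditionally on $\F_t$, with $G=h^{-1/2}(W_{t+h}-W_t)$. The term containing $\psi$ contributes at most $L\,\E_t\|Y^h_{t+h}-Y'_{t+h}\|$ to $\|b-b'\|$. Then iterate.
\end{proof}

In particular, if $\psi$ and $\psi'$ do not depend on $y$, Jensen's inequality shows that the schemes with data $(\xi,\psi)$ and $(\xi',\psi')$ satisfy
\begin{equation}\label{stab2}
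\|Y^h_t-Y'^h_t\|^q\le C\,\E_t\Big[\|\xi-\xi'\|^q+\int_t^T\|\psi_s-\psi_s'\|^qds\Big].
\end{equation}

\section{The scheme on periodic functions}

Let $\ell\ge1$ and let $\T=(\R/\ell\mathbb Z)^d$ carry its normalized Lebesgue measure. We write $\|\cdot\|_s$ for the norm of vector-valued $L^s(\T)$, and $\mathcal C=C(\T;X)$. Define
\begin{gather*}
\delta_bu=u(\cdot+b)-u,\qquad H_hu=\E u(\cdot+\sqrt hG),\qquad\Delta_h=h^{-1}(H_h-I),\\
\nabla_hu=h^{-1/2}\E[u(\cdot+\sqrt hG)G]=\nabla H_hu .
\end{gather*}
For $\psi=0$, one step of the scheme acts on functions of $W_t$ through the map
\[
F_hu=J_h\big(H_hu+h\varphi(H_hu,\nabla_hu)\big),\qquad u\in\mathcal C .
\]
It commutes with translations. By Lemma \ref{step} there is $\omega>0$, independent of $A$, such that for $h\le h_0$
\begin{equation}\label{Fcontr}
\|F_hu(x)-F_hu'(x)\|\le(1+\omega h)\big(H_h\|u-u'\|^q\big)^{1/q}(x).
\end{equation}
Put $N(u)=h^{-1}\|F_hu-u\|_\infty$. For a constant function $y$ with $a\in Ay$ we have $y=J_h(y+ha)$, so
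\begin{equation}\label{const}
N(y)\le\|a-\varphi(y,0)\| .
\end{equation}

Throughout this section $g\in\mathcal C$ is $K$-Lipschitz and bounded by $K$, and $A$ contains a pair $(y_0,a_0)$ with $\|y_0\|+\|a_0\|\le K$. Constants $C$ may depend on $X,d,L,T,K$, but not otherwise on $A$, $g$ or $\ell$. We fix a small $\lambda_0\le h_0$, depending only on $X,d,L$, with $\omega\lambda_0\le\frac12$.

\subsection{Resolvents}
Following Brezis and Pazy \cite{BP}, we study the powers of $F_h$ through the resolvents of $(I-F_h)/h$. Let $h\le\lambda\le\lambda_0$, $\theta=h/(h+\lambda)$ and $\varrho=(1-\theta)(1+\omega h)$. Then $1-\varrho=\theta(1-\omega\lambda)>0$, so the equation
\begin{equation}\label{res}
u=\theta g+(1-\theta)F_hu
\end{equation}
has a unique solution $u=R_{h,\lambda}g$ in $\mathcal C$. The map $R=R_{h,\lambda}$ commutes with translations and is $(1-\omega\lambda)^{-1}$-Lipschitz on $\mathcal C$. Using $(1-\theta)h=\theta\lambda$, we read off from \eqref{res} that for every $u\in\mathcal C$
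\begin{equation}\label{Rfacts}
\|Ru-u\|_\infty\le\frac{\lambda N(u)}{1-\omega\lambda},\qquad N(Ru)=\frac{\|Ru-u\|_\infty}\lambda .
\end{equation}
Comparing with the translates of $g$ and with the constant $y_0$, we find that
\begin{equation}\label{bounded}
R^mg\text{ and }F_hR^mg\text{ are $C$-Lipschitz and bounded by }C\text{ for }m\lambda\le T+1 .
\end{equation}

The next lemma is the induction of \cite{CL}, in the form due to Kobayashi \cite{Ko}.

\begin{lemma}\label{chernoff}
For $u\in\mathcal C$ and integers $k,m\ge0$,
\[
\|F_h^ku-R^mu\|_\infty\le\frac{(1+\omega h)^k}{(1-\omega\lambda)^m}\,N(u)\sqrt{Q_{k,m}},\qquad Q_{k,m}=(kh-m\lambda)^2+kh^2+m\lambda^2 .
\]
\end{lemma}

\begin{proof}
Let $e_{k,m}$ be the left-hand side. If $k=0$ or $m=0$, the bound follows by telescoping and \eqref{Rfacts}. Otherwise \eqref{res} gives $e_{k,m}\le\theta e_{k,m-1}+\varrho e_{k-1,m}$. Since $\theta Q_{k,m-1}+(1-\theta)Q_{k-1,m}=Q_{k,m}$, the claim follows by induction and the concavity of the square root.
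\end{proof}

Set $\eta(\mu)=\sup_x\|J_\mu g(x)-g(x)\|$.

\begin{lemma}\label{initial}
For $h\le\mu\le\lambda_0$ we have $\|R_{h,\mu}g-g\|_\infty\le C(\eta(\mu)+\sqrt\mu)$.
\end{lemma}

\begin{proof}
Let $u=R_{h,\mu}g$, and define $\theta,\varrho$ with $\lambda=\mu$. Fix $x_0$ and put $y=J_\mu g(x_0)$ and $a=(g(x_0)-y)/\mu\in Ay$. Note that $\|y\|\le C$. For bounded $\chi\ge0$ write $P_t\chi=(H_t\chi^q)^{1/q}$. The operators $P_t$ form a monotone, subadditive semigroup. By \eqref{Fcontr}, \eqref{const} and \eqref{res}, the function $\chi=\|u-y\|$ satisfies $\chi\le\theta\zeta+\varrho P_h\chi$, where
\[
\zeta(x)=\|g(x)-y\|+\mu\|a-\varphi(y,0)\|\le K|x-x_0|+2\eta(\mu)+C\mu .
\]
Iterating,
\[
\chi(x_0)\le\theta\sum_{k\ge0}\varrho^kP_{kh}\zeta(x_0)\le C\theta\sum_{k\ge0}\varrho^k\big(\sqrt{kh}+\eta(\mu)+\mu\big).
\]
We have $\theta\sum\varrho^k\le2$ and $\theta\sum\varrho^kkh\le8\mu$. Hence $\chi(x_0)\le C(\sqrt\mu+\eta(\mu))$, and the lemma follows.
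\end{proof}

\subsection{Comparison of two step sizes}
We need an elementary fact about translations.

\begin{lemma}\label{shift}
Let $w\in L^s(\T;E)$, where $E$ is a Banach space and $1\le s<\infty$. Then
\[
\|\delta_bw\|_s\le C_d\big(1+|b|/\sqrt h\big)\,\E\|\delta_{\sqrt hG}w\|_s\qquad\text{for all }b\in\R^d,\ h>0 .
\]
\end{lemma}

\begin{proof}
The function $\nu(b)=\|\delta_bw\|_s$ is subadditive, so it suffices to consider $|b|\le\sqrt h$. Average the inequality $\nu(b)\le\nu(b')+\nu(b-b')$ over $|b'|\le\sqrt h$. The density of $\sqrt hG$ is at least $ch^{-d/2}$ on the ball of radius $2\sqrt h$, which gives the claim.
\end{proof}

\begin{proposition}\label{key}
Let $\beta=\sigma/(q+d)$. If $\lambda\le\lambda_0$ and $0<h'\le h\le\lambda^2$, then
\[
\|R_{h,\lambda}g-R_{h',\lambda}g\|_\infty\le C\ell h^\beta .
\]
\end{proposition}

\begin{proof}
By summing a geometric series we may assume $h/2\le h'\le h$. Put $u=R_{h,\lambda}g$ and $v=F_hu$, and define $u',v'$ in the same way with step $h'$. These functions are bounded and Lipschitz by \eqref{bounded}. Moreover,
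\begin{equation}\label{uv}
u-v=\theta(g-v),\qquad\theta\le h/\lambda\le\sqrt h .
\end{equation}

\medskip\noindent\emph{Step 1. The equation for $v$.}
By the definition of $F_h$ and \eqref{uv}, at every point of $\T$ the set $Av$ contains
\[
a:=\frac{H_hu-v}h+\varphi(H_hu,\nabla_hu)=\Delta_hv+\frac{H_h(g-v)}{h+\lambda}+\varphi(H_hu,\nabla_hu).
\]
If $\chi$ is $M$-Lipschitz, then $\|H_h\chi-\chi\|_\infty\le CM\sqrt h$ and $\|\nabla_h\chi\|_\infty\le CM$. Since also $h/\lambda^2\le\sqrt h/\lambda$, we obtain
\begin{equation}\label{eqv}
a=\Delta_hv+\frac{g-v}\lambda+\varphi(v,\nabla_hv)+e,\qquad\|e\|_\infty\le\frac{C\sqrt h}\lambda .
\end{equation}
The same formula, with $h'$ in place of $h$, holds for some $a'\in Av'$.

\medskip\noindent\emph{Step 2. Second differences of $v$.}
Apply Lemma \ref{step} to $U=u(x+b+\sqrt hG)$ and $U'=u(x+\sqrt hG)$, and integrate in $x$. By \eqref{convex},
\[
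c\,\E\|\delta_bu(\cdot+\sqrt hG)-\delta_bv\|_q^q\le(1+Ch)\int\Phi(\delta_bu)-\int\Phi(\delta_bv).
\]
By \eqref{res} and convexity, $\Phi(\delta_bu)\le\theta\Phi(\delta_bg)+\Phi(\delta_bv)$. The right-hand side is therefore at most $C|b|^qh/\lambda$. By \eqref{uv} we may replace $u$ by $v$ on the left. With $\kappa=(h/\lambda)^{1/q}$, Lemma \ref{shift} then yields
\[
\|\delta_{b'}\delta_bv\|_q\le C\kappa|b|\big(1+|b'|/\sqrt h\big)\qquad\text{for all }b,b'\in\R^d .
\]
By symmetry, $(H_s-I)v(x)=\frac12\E[\delta_b\delta_bv(x-b)]$ with $b=\sqrt sG$. Hence
\begin{equation}\label{second}
\|(H_s-I)v\|_q\le C\kappa\sqrt h\qquad\text{for }0\le s\le h .
\end{equation}
Since $\nabla_h-\nabla_{h'}=\nabla_{h'}(H_{h-h'}-I)$, this implies
\begin{equation}\label{grad}
\|\Delta_hv\|_q+\|\Delta_{h'}v\|_q\le C\kappa h^{-1/2},\qquad\|\nabla_hv-\nabla_{h'}v\|_q\le C\kappa .
\end{equation}

\medskip\noindent\emph{Step 3. The energy inequality.}
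Let $w=v-v'$, which is bounded by $C$, and put
\[
\mathcal E=\frac1{h'}\int\E\B\big(w(x+\sqrt{h'}G),w(x)\big)\,dx .
\]
The definition of $\B$ and translation invariance give $\int\langle j(w),\Delta_{h'}w\rangle=-\mathcal E$. Lemma \ref{zlemma}, with step $h'$ and $V=w(x+\sqrt{h'}G)$, together with \eqref{grad}, gives
\[
\int\langle j(w),\varphi(v,\nabla_hv)-\varphi(v',\nabla_{h'}v')\rangle\le\tfrac12\mathcal E+C_0\|w\|_q^q+C\kappa,
\]
where $C_0$ depends only on $X,d,L$. We require $C_0\lambda_0\le\frac12$. Inserting \eqref{eqv} in $\int\langle j(w),a-a'\rangle\ge0$, we arrive at
\begin{equation}\label{energy}
\frac1{2\lambda}\|w\|_q^q+\frac12\mathcal E\le C\Big(\kappa+\frac{\sqrt h}\lambda\Big)+\mathcal I,\qquad\mathcal I:=\int\langle j(w),(\Delta_h-\Delta_{h'})v\rangle .
\end{equation}

\medskip\noindent\emph{Step 4. The term $\mathcal I$.}
Let $M_s=s^{-1}\int_0^sH_\tau\,d\tau$. The operators $M_{h'}\Delta_h$ and $M_h\Delta_{h'}$ both equal
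\[
\frac1{hh'}\Big(\int_0^{h+h'}-\int_0^h-\int_0^{h'}\Big)H_\tau\,d\tau .
\]
Consequently $\Delta_h-\Delta_{h'}=(I-M_{h'})\Delta_h-(I-M_h)\Delta_{h'}$. Since $M_s$ is a convolution with an even kernel,
\[
\mathcal I=\int\langle(I-M_{h'})j(w),\Delta_hv\rangle-\int\langle(I-M_h)j(w),\Delta_{h'}v\rangle .
\]
For $s\le h$, Lemma \ref{shift}, Jensen's inequality and \eqref{coco} show that
\[
\|(I-M_s)j(w)\|_{p'}\le C\,\E\|\delta_{\sqrt{h'}G}\,j(w)\|_{p'}\le C(h\mathcal E)^{1/p'} .
\]
We apply H\"older's inequality, the bound $\|\cdot\|_p\le\|\cdot\|_q$, and \eqref{grad}. As $\frac1{p'}+\frac1q-\frac12=\sigma$, we obtain
\[
\mathcal I\le C\mathcal E^{1/p'}\lambda^{-1/q}h^\sigma\le\tfrac12\mathcal E+C\lambda^{-p/q}h^{p\sigma}.
\]
Recall that $\sigma\le\frac1q\le\frac12$, $p\le q$ and $\lambda\le1$. Thus \eqref{energy} gives $\|w\|_q^q\le Ch^\sigma$.

Finally, $w$ is bounded and Lipschitz, so $\|w\|\ge\frac12\|w\|_\infty$ on a ball of radius $c\|w\|_\infty$. Hence $\|w\|_\infty^{q+d}\le C\ell^d\|w\|_q^q$, and $\|w\|_\infty\le C\ell h^\beta$. By \eqref{uv} the same bound holds for $u-u'$.
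\end{proof}

\subsection{Convergence of the iterates}

\begin{proposition}\label{iter}
Let $\lambda\le\lambda_0^2$ and $0<h'\le h\le\lambda^2$. If $kh\le T$, $k'h'\le T$ and $|kh-k'h'|\le\lambda$, then
\begin{equation}\label{iterest}
\|F_h^kg-F_{h'}^{k'}g\|_\infty\le C\Big(\eta(\sqrt\lambda)+\lambda^{1/4}+\frac{\ell h^\beta}\lambda\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $m=\lfloor kh/\lambda\rfloor$, $\mu=\sqrt\lambda$ and $u=R_{h,\mu}g$. By \eqref{Rfacts}, $N(u)=\|u-g\|_\infty/\mu$, while $Q_{k,m}\le C\lambda$. Lemmas \ref{chernoff} and \ref{initial} give
\[
\|F_h^kg-R_{h,\lambda}^mg\|_\infty\le C\|u-g\|_\infty+C\sqrt\lambda\,N(u)\le C\big(\eta(\sqrt\lambda)+\lambda^{1/4}\big).
\]
The same holds for $(h',k')$, with the same $m$. By \eqref{bounded}, Proposition \ref{key} applies to each function $R_{h',\lambda}^ig$ with $i<m$. Telescoping yields $\|R_{h,\lambda}^mg-R_{h',\lambda}^mg\|_\infty\le Cm\ell h^\beta$, and $m\le T/\lambda$.
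\end{proof}

We write $F_{h,A}$ when the operator has to be indicated.

\begin{corollary}\label{semigroup}
Suppose that $g$ takes values in $\cD$. There is a continuous map $t\mapsto S_A(t)g$ from $[0,T]$ to $\mathcal C$ with the following property. If $A_n\to A$, $h_n\to0$, $k_nh_n\le T$ and $k_nh_n\to t$, then
\[
F_{h_n,A_n}^{k_n}g\to S_A(t)g\quad\text{in }\mathcal C .
\]
The functions $S_A(t)g$ are $C$-Lipschitz and take values in $\cD$.
\end{corollary}

\begin{proof}
The range of $g$ is compact, so $\eta(\mu)\to0$ as $\mu\to0$. For $A_n=A$, the existence and continuity of the limit follow from \eqref{iterest}, by choosing first $\lambda$ and then $h$ small. The last assertion follows from \eqref{Fcontr} and the definition of $F_h$.

In general, fix $\lambda\le\lambda_0^2$ and $h\le\lambda^2/2$, and let $k=\lfloor t/h\rfloor$. The pairs $((I+A_n)^{-1}0,-(I+A_n)^{-1}0)\in A_n$ are bounded, so \eqref{iterest} holds for every $A_n$ with one constant. Resolvents converge uniformly on compact sets. Hence the quantity $\eta(\sqrt\lambda)$ computed with $A_n$ converges to that of $A$, and $F_{h,A_n}^kg\to F_{h,A}^kg$. It follows that $\limsup_n\|F^{k_n}_{h_n,A_n}g-F^k_{h,A}g\|_\infty$ is bounded by the right-hand side of \eqref{iterest}. Let $h\to0$ and then $\lambda\to0$.
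\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{TK}}

Let $\tau_\ell:\R^d\to\R^d$ act on each coordinate as the $\ell$-periodic triangle wave which is the identity on $[-\ell/4,\ell/4]$. This map is $1$-Lipschitz.

\begin{proof}[Proof of Theorem \ref{main}]
Every $t<T$ belongs to $\pi_h$ for $h=(T-t)/n$, so the limit is unique. Fix $A_n\to A$ and $h_n\to0$, and denote the corresponding scheme by $Y^n$. We show that it converges to a process which does not depend on these sequences. This will prove \eqref{conv} and (c).

\medskip\noindent\emph{Step 1. Cylindrical data.}
Let $0=s_0<s_1<\dots<s_m=T$ and suppose that
\begin{equation}\label{cyl}
\xi=g(W_{s_1},\dots,W_{s_m}),\qquad\psi_t=b_i(W_{s_1},\dots,W_{s_i})\quad\text{for }s_i\le t<s_{i+1} .
\end{equation}
Here $g$ and the $b_i$ are Lipschitz and $\ell$-periodic in every coordinate, and $g$ takes values in $\cD$.

For $b\in X$, the operator $A-b$ is $m$-accretive with resolvent $J_h(\cdot+hb)$. Starting from $g_{m-1}=g$, define recursively, for $\mathbf x\in\T^i$ and $s_i\le t\le s_{i+1}$,
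\[
u_i(t,\mathbf x,\cdot)=S_{A-b_i(\mathbf x)}(s_{i+1}-t)\,g_i(\mathbf x,\cdot),\qquad g_{i-1}(\mathbf x)=u_i(s_i,\mathbf x,x_i),
\]
where $x_i$ is the last component of $\mathbf x$. By Lemma \ref{step}, for any step and any operator, the iterates of the one-step map are Lipschitz in $g_i(\mathbf x,\cdot)$ and in $b_i(\mathbf x)$, with a common constant. Thus $u_i$ is continuous, Lipschitz in $(\mathbf x,x)$ and $\cD$-valued, and the recursion can be continued. Set
\[
Y_t=u_i(t,W_{s_1},\dots,W_{s_i},W_t)\qquad\text{for }s_i\le t\le s_{i+1}.
\]
This is a bounded adapted process with continuous paths in $\cD$.

Let $s_i^n$ be the smallest point of $\pi_{h_n}$ with $s_i^n\ge s_i$. Define $(\xi^n,\psi^n)$ by \eqref{cyl} with $s_i^n$ in place of $s_i$. These data converge to $(\xi,\psi)$ in $L^q$. By \eqref{stab2} it therefore suffices to consider the scheme with data $(\xi^n,\psi^n)$. At grid points $t\in[s_i^n,s_{i+1}^n]$ it equals $u_i^n(t,W_{s_1^n},\dots,W_{s_i^n},W_t)$, where
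\[
u_i^n(t,\mathbf x,\cdot)=F_{h_n,A_n-b_i(\mathbf x)}^{(s_{i+1}^n-t)/h_n}\,g_i^n(\mathbf x,\cdot),\qquad g^n_{m-1}=g,\qquad g^n_{i-1}(\mathbf x)=u_i^n(s_i^n,\mathbf x,x_i).
\]
Suppose that $g_i^n\to g_i$ uniformly. By \eqref{Fcontr} and Corollary \ref{semigroup}, for each $\mathbf x$ we have $u_i^n-u_i\to0$ uniformly in $x$ and in $t\in\pi_{h_n}\cap[s_i,s_{i+1})$. Since the functions are uniformly Lipschitz in $\mathbf x$, the convergence is uniform in $\mathbf x$ as well. In particular $g_{i-1}^n\to g_{i-1}$ uniformly. By backward induction this holds for all $i$. As $s_i^n\to s_i$, the scheme converges to $Y$ in the sense of \eqref{conv}.

\medskip\noindent\emph{Step 2. The case where $\psi$ does not depend on $y$.}
The data \eqref{cyl} are dense. Indeed, $\xi$ is a limit in $L^q$ of simple variables $\sum_k\mathbf 1_{E_k}y_k$ with $y_k\in\cD$. The vector $(\mathbf 1_{E_k})_k$ can be approximated by Lipschitz functions of finitely many values of $W$. We may take these functions with values in the simplex, by projecting onto it, and periodic, by composing with $\tau_\ell$ for large $\ell$. Since $\cD$ is convex, the resulting $g$ takes values in $\cD$. The process $\psi$ is treated in the same way, after approximating it by adapted step processes.

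Letting $h\to0$ in \eqref{stab2}, we see that the limits found in Step 1 satisfy
\begin{equation}\label{frozen}
\|Y_t-Y'_t\|^q\le C\,\E_t\Big[\|\xi-\xi'\|^q+\int_t^T\|\psi_s-\psi'_s\|^qds\Big].
\end{equation}
The map $(\xi,\psi)\mapsto Y\in\mathcal S^q$ therefore extends by continuity to all data, and \eqref{frozen} remains valid. By Doob's weak type inequality, the approximating processes also converge uniformly in $t$, in probability. This gives (a). The constant in \eqref{stab2} depends neither on the step nor on the operator, so the convergence of $Y^n$ extends to all data.

\medskip\noindent\emph{Step 3. The general case.}
For $\Upsilon\in\mathcal S^q$, let $\Gamma(\Upsilon)$ be the process of Step 2 with data $\xi$ and $\psi(s,\Upsilon_s)$. By \eqref{frozen},
\[
\E\|\Gamma(\Upsilon)_t-\Gamma(\Upsilon')_t\|^q\le C\int_t^T\E\|\Upsilon_s-\Upsilon'_s\|^qds .
\]
So $\Gamma$ has a unique fixed point $Y$, and it satisfies (a). Property (b) follows from \eqref{frozen} and Gronwall's lemma, applied to $s\mapsto\E_t\|Y_s-Y'_s\|^q$ on $[t,T]$.

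Let $\hat Y^n$ be the scheme in which $\psi$ is replaced by the process $\psi(s,Y_s)$. By Step 2 it converges to $Y$. It satisfies the original scheme with the additional term $h_nb_t$, where
\[
b_t=\frac1{h_n}\E_t\int_t^{t+h_n}\big(\psi(s,Y_s)-\psi(s,\E_t\hat Y^n_{t+h_n})\big)ds .
\]
Since $Y$ is adapted and uniformly continuous in $L^q$, we have $\max_t\E\|b_t\|^q\to0$. By Lemma \ref{stab}, $Y^n$ converges to $Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{TK}]
Let $Y^{(n)}$ be the mild solution associated with $A_n$, and let $t_n\in[0,T]$ be arbitrary. By \eqref{conv} for $A_n$, we can choose $h_n\le1/n$ such that $t_n\in\pi_{h_n}$ and the scheme with $(A_n,h_n)$ is within $1/n$ of $Y^{(n)}_{t_n}$ in $L^q$ at time $t_n$. By Theorem \ref{main}(c), $\E\|Y^{(n)}_{t_n}-Y_{t_n}\|^q\to0$.
\end{proof}

\section{Proofs of Theorems \ref{strong} and \ref{rate}}

\begin{proof}[Proof of Theorem \ref{strong}]
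Let $(Y,Z,a)$ be a strong solution and write $f_s=f(s,Y_s,Z_s)$. If $\varphi$ does not depend on $z$, all terms involving $Z$ are to be omitted below. For $t\in\pi_h$ with $t<T$, put $\Delta W=W_{t+h}-W_t$. The equation gives
\begin{align*}
\bar Y_t&:=\E_tY_{t+h}=Y_t+\E_t\int_t^{t+h}(a_s-f_s)ds,\\
\bar Z_t&:=\frac1h\E_t[Y_{t+h}\Delta W]=\frac1h\E_t\int_t^{t+h}Z_sds+\frac1h\E_t\Big[\Delta W\int_t^{t+h}(a_s-f_s)ds\Big].
\end{align*}
For almost every $h$ we have $a_t\in AY_t$ a.s.\ at all these times $t$, that is, $Y_t=J_h(Y_t+ha_t)$. Then $Y$ satisfies \eqref{scheme} with the additional term
\[
hb_t=\E_t\int_t^{t+h}\big(a_t-a_s+f_s-f(s,\bar Y_t,\bar Z_t)\big)ds .
\]
By Jensen's inequality, $h\sum_t\E\|b_t\|^q\le C(I_1(h)+I_2(h))$, where
\begin{align*}
I_1(h)&=\sum_t\int_t^{t+h}\E\big(\|Y_s-\bar Y_t\|^q+\|Z_s-\bar Z_t\|^q\big)ds,\\
I_2(h)&=\sum_t\int_t^{t+h}\E\|a_s-a_t\|^qds .
\end{align*}
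We claim that $I_1(h)\to0$. For the part involving $Y$ this follows from $Y\in\mathcal S^q$. The second term in $\bar Z$ is $O(\sqrt h)$ in $\mathcal H^q$. The first term is the image of $Z$ under a contraction of $(\mathcal H^q)^d$, and these contractions converge to the identity on the dense subspace $(\mathcal S^q)^d$. The claim follows.

To treat $I_2$, extend $a$ by zero outside $[0,T]$ and average over $h\in[\varepsilon,2\varepsilon]$. In the term with $t=T-kh$ substitute $\tau=kh$. For each $\tau>0$, the sum of $1/k$ over the integers $k\in[\tau/(2\varepsilon),\tau/\varepsilon]$ is at most $2$. Therefore
\[
\frac1\varepsilon\int_\varepsilon^{2\varepsilon}I_2(h)\,dh\le4\sup_{0\le s\le2\varepsilon}\int_\R\E\|a_{t+s}-a_t\|^qdt\longrightarrow0\qquad(\varepsilon\to0).
\]
Thus $I_1+I_2\to0$ along a sequence of admissible steps $h_n\to0$. By Lemma \ref{stab} the scheme converges to $Y$ along this sequence. By \eqref{conv} and continuity in $t$, $Y$ is the mild solution.
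\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $h$ be small, and put $\ell=\log(1/h)$ and $g_\ell=g\circ\tau_\ell$. The function $g_\ell$ is periodic and satisfies the same bounds as $g$. The Gaussian tail estimate gives $\E\|g(W_T)-g_\ell(W_T)\|^q\le Ce^{-c\ell^2}\le Ch^q$. By \eqref{contr} and \eqref{stab2}, we may replace $g$ by $g_\ell$ at the cost of an error $Ch$.

For $t=T-kh$ we then have $Y^h_t=F_h^kg_\ell(W_t)$ and $Y_t=(S_A(kh)g_\ell)(W_t)$. The pair $(J_1g(0),g(0)-J_1g(0))\in A$ is bounded by $3K$, so the constants of Section 5 depend on $A$ only through $K$. Letting $h'\to0$ in \eqref{iterest} and using $\alpha\le\frac12$, we get
\[
\|Y^h_t-Y_t\|\le C\Big(\lambda^{\alpha/2}+\frac{\ell h^\beta}\lambda\Big).
\]
Choose $\lambda=h^{2\beta/(2+\alpha)}$. Since $\beta\le\frac16$, we have $h\le\lambda^2$, and $\lambda\le\lambda_0^2$ for small $h$. The right-hand side is then at most $C\ell h^{\alpha\beta/(2+\alpha)}=Ch^\gamma\log(1/h)$.
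\end{proof}

\end{document}
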